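\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\rbt}{\mathcal B}
\newcommand{\runs}{\mathcal R}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cur}{\mathrm{cur}}
\newcommand{\step}{\mathrm{step}}
\newcommand{\len}{\mathit{len}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\begin{document}

\title{\large\textbf{LZ77 in Run-Compressed Space with a Single Query}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Policriti and Prezza: $\bigO(\runs\log n)$ bits of working space and $\bigO(n\log\runs)$ time suffice to compute the LZ77 factorization of a text of length $n$, where $\runs$ counts the runs in the Burrows-Wheeler transform of the reversed text. Our algorithm calls one query three times per character. This query replaces the separate procedures that earlier proofs use to build the transform, maintain its samples, search for a phrase and locate its source. The algorithm is deterministic and online, and it needs only two balanced trees and an order-maintenance list.
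\end{abstract}

\section{Introduction}

A repetitive text can be exponentially longer than its Lempel-Ziv factorization (LZ77)~\cite{ZL77} or its run-length encoded Burrows-Wheeler transform (BWT)~\cite{BW94}. One would therefore like to compute these representations without holding the text in memory. Policriti and Prezza~\cite{PP16,PP18} showed that LZ77 can be computed in $\bigO(\runs\log n)$ bits and $\bigO(n\log\runs)$ time, where $\runs$ is the number of runs in the BWT of the reversed text. They first build the BWT, using a dynamic string and a family of partial-sum structures. They then traverse it while moving up to two suffix array samples inside each run, and prove that the samples locate a source for every phrase. Nishimoto and Tabei~\cite{NT19} later made this second phase faster.

The simplest proof we know, and the closest to ours, is that of Bannai, Gagie and I~\cite{BGI20}. It is online and needs one sample per run. It combines four procedures: the online update of the BWT; backward search, with the interval tracked through each update; a two-case ``toehold'' lemma that locates one occurrence of a pattern; and a four-case generalization of that lemma, which supplies a new sample when a run is split. These run on the structure of Ohno et al.~\cite{OSTIS18}, which supports \emph{rank}, \emph{select}, \emph{access} and cumulative letter counts on a dynamic run-length encoded string.

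In this work a single statement, Lemma~\ref{lem:step}, does the job of all four procedures. To any string $X$, whether or not it occurs in the text, we attach a \emph{cursor}: the number of text prefixes that are co-lexicographically smaller than $X$, together with the length of the largest of them. The lemma derives the cursor of $Xc$ from the cursor of $X$. Two choices keep the proof short.
\begin{itemize}
\item We \emph{cut the run at the cursor before querying}, which is possible because the cursor carries the sample that the cut needs. The query then involves whole blocks only. The case analyses disappear, and one tree descent returns both the rank and the sample.
\item The query runs on the old BWT but \emph{answers for the new one}. No terminator has to be moved, and no interval has to be corrected after an update.
\end{itemize}

The bounds are not new, and we reuse several ideas. The count in Lemma~\ref{lem:step} is that of backward search~\cite{FM05}. Sampling by runs is due to~\cite{PP16}. Keeping one sample per run and carrying a neighbouring sample along comes from~\cite[Lemmas 2 and 3]{BGI20}. Listing the runs in two orders goes back to~\cite{MN05}, and comparing them by order maintenance to~\cite{OSTIS18}. The terminator is also left unstored in~\cite{Avn26}, and the subsequence bound on the number of runs appears, for example, in~\cite{BGKK26}. Our proof invokes none of these results. Besides red-black trees, it cites only order maintenance in a list~\cite{DS87}.

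\subsection{Notation}

As in~\cite{PP16}, the text $T=T[0,\dots,n-1]\in\Sigma^n$ ends with a letter $\$$ that occurs nowhere else. We work on a RAM with words of $\Theta(\log n)$ bits, and a letter fits in a word. The input and the output are streams.

The LZ77 factorization $T=\omega_1c_1\cdots\omega_zc_z$, with $c_i\in\Sigma$, is defined from left to right. If the $i$-th phrase starts at position $s$, then $\omega_i$ is the longest prefix of $T[s,\dots,n-1]$ that is empty or has an occurrence starting before $s$. The two occurrences may overlap. The phrase is reported as $\langle pos_i,|\omega_i|,c_i\rangle$, where $pos_i<s$ is the start of any such occurrence, or NULL if $\omega_i$ is the empty string $\epsilon$.

We write $X\prec Y$ if the reverse of $X$ is lexicographically smaller than the reverse of $Y$. Let $\infty$ be an extra symbol larger than every letter. For $V,W\in\Sigma^*$,
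\begin{equation}\label{eq:suffix}
W \text{ ends with } V \iff V\preceq W\prec \infty V .
\end{equation}

Let $P_i=T[0,\dots,i-1]$ be the prefix of length $i$, so that $P_0=\epsilon$. The BWT of the reversed text, with a smallest terminator $\#\notin\Sigma$, is obtained by sorting $P_0,\dots,P_n$ by $\prec$ and writing down the letter that follows each of them in $T$ ($\#$ for $P_n$). A \emph{run} is a maximal stretch of equal letters, and $\runs\ge2$ is the number of runs in this BWT.

\section{Algorithm}

For $0\le j\le n$, let $M_j$ be the table whose rows, numbered from $1$, are $P_0,\dots,P_{j-1}$ sorted by $\prec$. The row $P_i$ has \emph{letter} $T[i]$ and \emph{position} $i$. The letters of $M_j$ form a subsequence of the BWT. Deleting a letter from a string never increases its number of runs, so $M_j$ has at most $\runs$ runs.

The \emph{cursor} of a string $X$ over $\Sigma\cup\{\infty\}$ is the pair $\cur_j(X)=\langle k,p\rangle$, where $k$ is the number of rows of $M_j$ that are smaller than $X$, and $p$ is the position of row $k$ ($p=-1$ if $k=0$). We write $u.k$ and $u.p$ for the components of a cursor $u$. By~\eqref{eq:suffix}, for every $V\in\Sigma^*$:
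\begin{itemize}
\item[$(*)$] Some row of $M_j$ ends with $V$ if and only if $\cur_j(V)\neq\cur_j(\infty V)$. In that case $P_p$ is such a row, where $p=\cur_j(\infty V).p$.
\end{itemize}
Cursors thus both detect and locate occurrences. We now show how to update them without storing the table.

\subsection{Sampling the Table}

We divide $M_j$ into \emph{blocks} of consecutive rows with the same letter, and store only the list of the blocks. A block is a triple $\langle a,e,q\rangle$ consisting of its letter, its number of rows (its \emph{size}), and the position of its last row (its \emph{sample}).

To \emph{merge} adjacent blocks $\langle a,d,p\rangle,\langle a,e,q\rangle$ is to replace them by $\langle a,d+e,q\rangle$. To \emph{cut} at a cursor $\langle k,p\rangle$ is the inverse operation: we split the block containing row $k$ just after that row. The first part gets sample $p$, and the second keeps the old sample. If $k=0$, or if row $k$ already ends a block, the cut does nothing. Neither operation changes the table being represented.

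The \emph{$F$-order} sorts the blocks by letter, breaking ties by list order. For a cursor $u$ and a letter $c$, the query $\step(u,c)$ is the following.
\begin{enumerate}
\item Cut at $u$.
\item Let $E$ consist of the blocks with letter smaller than $c$, and of the blocks with letter $c$ that lie within the first $u.k$ rows. This is an initial segment of the $F$-order.
\item Return $\langle w+1,q+1\rangle$, where $w$ is the total size of the blocks in $E$, and $q$ is the sample of the last of them in $F$-order ($q=-1$ if $E$ is empty).\footnote{For example, if $T$ starts with $abab$, then $M_4$ has rows $\epsilon,a,aba,ab$ and runs $\langle a,1,0\rangle,\langle b,2,3\rangle,\langle a,1,2\rangle$. A cut at $u=\cur_4(ba)=\langle2,1\rangle$ splits the middle run into $\langle b,1,1\rangle,\langle b,1,3\rangle$. For $c=b$, the set $E$ consists of $\langle a,1,0\rangle,\langle a,1,2\rangle,\langle b,1,1\rangle$, so $\step(u,b)=\langle4,2\rangle=\cur_5(bab)$.}
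\end{enumerate}

\begin{lemma}\label{lem:step}
If the blocks represent $M_j$, with $j<n$, then $\step(\cur_j(X),c)=\cur_{j+1}(Xc)$ for every string $X$ and every letter $c$.
\end{lemma}

\begin{proof}
The rows of $M_{j+1}$ are $P_0=\epsilon$, which is smaller than $Xc$, and the extensions $P_{i+1}=P_iT[i]$ of the rows $P_i$ of $M_j$. The order $\prec$ compares last letters first, so
\[
P_{i+1}\prec Xc \iff T[i]<c\ \text{ or }\ \big(T[i]=c \text{ and } P_i\prec X\big).
\]
After the cut, the rows $P_i$ satisfying the right-hand side are exactly the rows of the blocks in $E$. Hence $w+1$ rows of $M_{j+1}$ are smaller than $Xc$. The extensions are ordered by $T[i]$, with ties broken by the order of the rows $P_i$. The largest one below $Xc$ therefore extends the last row of the last block of $E$ in $F$-order, and it has position $q+1$. If $E$ is empty, the only row below $Xc$ is $P_0$, whose position is again $q+1$.
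\end{proof}

\subsection{Pseudocode}

Algorithm~\ref{alg} keeps three cursors. The cursor $x$ marks the place of the next row. The cursors $\lo$ and $\hi$ enclose the rows that end with the part of the current phrase read so far, whose length is $\len$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{LZ77 factorization of $T$}\label{alg}
start with no blocks;\quad $x\gets\langle0,-1\rangle$;\quad $\len\gets0$\;
\For{$j\gets0$ \KwTo $n-1$}{
 \lIf{$\len=0$}{$\lo\gets\langle0,-1\rangle$;\quad $\hi\gets\langle j,\text{ last sample in the list, or $-1$ if $j=0$}\rangle$\label{ln:reset}}
 read $c=T[j]$\;
 $x'\gets\step(x,c)$;\quad $\lo'\gets\step(\lo,c)$;\quad $\hi'\gets\step(\hi,c)$\label{ln:step}\;
 \lIf{$\lo'\neq\hi'$}{$\len\gets\len+1$}
 \lElse{output $\langle \hi.p-\len\text{ (NULL if $\len=0$)},\ \len,\ c\rangle$;\quad $\len\gets0$}
 insert the block $\langle c,1,j\rangle$ after the first $x.k$ rows\label{ln:insert}\;
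 merge all adjacent blocks with equal letters\label{ln:merge}\;
 $x\gets x'$;\quad $\lo\gets\lo'$;\quad $\hi\gets\hi'$\;
}
\end{algorithm}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg} outputs the LZ77 factorization of $T$, and at the start of round $j$ its blocks are the runs of $M_j$.
\end{lemma}

\begin{proof}
Consider round $j$ just after line~\ref{ln:reset}, and put $s=j-\len$ and $V=T[s,\dots,j-1]$. We prove the following by induction on $j$.
\begin{enumerate}
\item[(i)] A phrase $\omega_ic_i$ starts at $s$, all earlier phrases have been output, and $V$ is a prefix of $\omega_i$.
\item[(ii)] The blocks are the runs of $M_j$.
\item[(iii)] $x=\cur_j(P_j)$, $\lo=\cur_j(V)$ and $\hi=\cur_j(\infty V)$.
\end{enumerate}
Whenever $\len=0$, line~\ref{ln:reset} sets $\lo=\cur_j(\epsilon)$ and $\hi=\cur_j(\infty)$, as required. In particular, the claims hold for $j=0$.

Assume that they hold in round $j$. By Lemma~\ref{lem:step}, line~\ref{ln:step} computes $x'=\cur_{j+1}(P_{j+1})$, $\lo'=\cur_{j+1}(Vc)$ and $\hi'=\cur_{j+1}(\infty Vc)$. The string $Vc=T[s,\dots,j]$ has an occurrence starting before $s$ if and only if one of $P_0,\dots,P_j$ ends with it. By $(*)$, this happens if and only if $\lo'\neq\hi'$. In that case $Vc$ is a prefix of $\omega_i$, and the algorithm correctly extends $V$.

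Otherwise $\omega_i=V$ and $c_i=c$. If $\len>0$, then $V$ has an occurrence starting before $s$, so some row of $M_j$ ends with $V$. By $(*)$, the row $P_{\hi.p}$ is such a row. Since $\hi.p<j$, the string $V$ occurs at $\hi.p-\len<s$, and the output is correct. In both cases (i) and (iii) hold in the next round.

Finally, $M_{j+1}$ is $M_j$ with the row $P_j$ inserted after the first $x.k$ rows. The call $\step(x,c)$ has already cut there, so lines~\ref{ln:insert} and~\ref{ln:merge} restore (ii). The last round reads $\$$, which has no earlier occurrence, so the last phrase is output as well.
\end{proof}

\section{Structures}

We keep the blocks in two red-black trees, $\rbt_L$ in list order and $\rbt_F$ in $F$-order. The two nodes of a block point to each other, and each node stores the total size of the blocks in its subtree.

We also keep the blocks, in list order, in the structure of Dietz and Sleator~\cite{DS87}. It maintains a list in linear space and supports three operations in $\bigO(1)$ worst-case time: inserting an element next to a given one, deleting an element, and deciding which of two given elements comes first. Two blocks can therefore be compared in $\bigO(1)$ time, in list order and hence also in $F$-order.

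\subsection{Implementing the Operations}

With $m$ blocks, these structures take $\bigO(m)$ words, and each operation below takes $\bigO(\log m)$ time.

A descent in $\rbt_L$, guided by the subtree totals, finds the block containing a given row and the offset of the row in that block. To insert a block next to a given one, we add it to the order structure and to $\rbt_L$, and then to $\rbt_F$ by an ordinary search. To delete a block, we remove it from all three. Subtree totals are repaired along the update paths and at rotations. A cut or a merge consists of $\bigO(1)$ such operations.

To answer $\step(u,c)$, we cut at $u$ and, if $u.k>0$, find the block $A$ that ends at row $u.k$. A block with letter $a$ belongs to $E$ if and only if either $a<c$, or $a=c$, $u.k>0$ and the block does not come after $A$ in the list. This test takes $\bigO(1)$ time. Since $E$ is an initial segment of the $F$-order, one descent in $\rbt_F$ finds its last block and adds up its total size.

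\subsection{Analysis}

By Lemma~\ref{lem:correct}, a round starts with at most $\runs$ blocks, and adjacent blocks have different letters. Its three cuts and one insertion add at most four blocks, so $m\le\runs+4$ at all times. Line~\ref{ln:merge} has to inspect only the boundaries created in the current round. After the insertion, each of these follows row $k$ or row $k+1$ for some $k\in\{x.k,\lo.k,\hi.k\}$, so there are at most six places to check. A round thus performs $\bigO(1)$ operations on $\bigO(\runs)$ blocks. Reusing the memory of deleted blocks, we obtain:

\begin{theorem}
Let $T\in\Sigma^n$, and let $\runs$ be the number of runs in the Burrows-Wheeler transform of $T$ reversed. The LZ77 factorization of $T$ can be computed in $\bigO(n\log\runs)$ time and $\bigO(\runs\log n)$ bits of working space. Algorithm~\ref{alg} achieves these bounds deterministically, reads $T$ once from left to right, and outputs each phrase as soon as its last letter has been read.
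\end{theorem}

When the algorithm stops, inserting $\#$ after the first $x.k$ rows turns the list into the run-length encoded BWT. One pass therefore yields both the BWT and the factorization, which are the two components needed for the application to self-indexes in~\cite{PP16}.

\end{document}
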